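\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition}\ }%
{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof\ }}%
{\hfill$\Box$\end{trivlist}}
\newcommand{\ol}{\overline}

\begin{document}

\title{A Polynomial Simulation of Resolution\\
by Clause Learning with Phase Saving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that clause learning with restarts polynomially simulates general
resolution even when the value of every decision is dictated by phase
saving, so that only the order of the variables is nondeterministic. This
holds for every asserting learning scheme, every propagation order, every
choice of initial phases, and every restart schedule with polynomially
bounded intervals. We also prove that, with suitable variable orders, such a
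solver finds a solution of any satisfiable formula in polynomial time. Both
results fail by an exponential margin if the phases are fixed instead of
saved.
\end{abstract}

\section{Introduction}

The most successful programs for deciding the satisfiability of CNF formulas
extend the DPLL procedure with clause learning and restarts. Such a solver
alternates decisions with unit propagation, and records a new clause at each
conflict. A decision consists of two choices: which variable to assign, and
which value, or {\em phase}, to give it. In practice these are made by
separate heuristics. For the second, most solvers use {\em phase
saving}~\cite{PD07,SM}, which gives a variable the value it had when it was
last assigned.

The trace of a solver on an unsatisfiable formula can be turned into a
resolution refutation. The central theoretical result about clause learning
is the converse. Beame, Kautz and Sabharwal~\cite{BKS} proved it for solvers
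that may ignore some conflicts. Pipatsrisawat and Darwiche~\cite{PD11}
proved it for standard solvers with any asserting learning scheme, and
Atserias, Fichte and Thurley~\cite{AFT} showed that random decisions suffice
for refutations of bounded width. These simulations rely on restarts, on
keeping the learned clauses, and on an idealized choice of both the variable
and the value in a decision.

Each of these assumptions has since been examined. Solvers without restarts
were studied by Bonet and Buss~\cite{BB}, by Bonet, Buss and
Johannsen~\cite{BBJ}, and by Beame and Sabharwal~\cite{BS}. The last of
these papers takes phase saving into account, but it concerns formulas that
have been extended with new variables and clauses. Clause deletion was
studied by Elffers et al.~\cite{EJLMNV}. Mull, Pang and Razborov~\cite{MPR}
asked how much the strength of clause learning depends on nondeterminism in
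the decisions. Their question has two halves.

The first half, the choice of variables, has received most of the attention.
Atserias and M\"uller~\cite{AM} proved that short resolution refutations
cannot be found in polynomial time unless $\mathrm{P}=\mathrm{NP}$, so some
nondeterminism must be expected to remain. Vinyals~\cite{Vin} proved that
several standard variable heuristics need exponential time on formulas with
short refutations. Mull et al.~\cite{MPR} showed that a fixed variable order
with decision learning gives exactly ordered resolution. They recovered
general resolution by using a nonstandard learning scheme and allowing the
solver to skip propagations and conflicts. In both of their results the
values are chosen freely.

Less is known about the second half, the choice of values. Li et
al.~\cite{LFVPG} showed that it is irrelevant for DPLL refutations without
learning. They also analyzed random and saved phases on particular families
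of formulas, and Samar, Vinyals and Ganesh~\cite{SVG} analyzed fixed phases
on the ordering principles. We know of no simulation of general resolution
that uses a practical rule for the values. The argument of~\cite{PD11} does
not give one. It takes the clauses of a refutation in order and sets the
literals of each one false. The saved phases will usually satisfy that
clause, and a saved phase changes only when unit propagation forces it to.

The natural question, then, is whether solvers that use phase saving still
simulate resolution. Our main result is that they do. If a formula in $n$
variables has a refutation with $S$ inferences and height~$h$, then suitable
variable orders make the solver halt within $2nSh$ restarts. The formula is
not modified, and the simulation has no control over the learning scheme,
the order of propagations, the initial phases, or the timing of the
restarts. On a satisfiable formula, $O(n^3)$ restarts suffice. Thus, when
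restarts are reasonably frequent, no rule for choosing values can beat phase
saving by more than a polynomial, provided each is given its best variable
orders. By contrast, fixed phases lose an exponential factor. We prove this
for every learning scheme on satisfiable formulas, and for decision learning
on unsatisfiable formulas.

Some related questions remain open. We do not know whether fixed phases
lose more than a polynomial on unsatisfiable formulas under first-UIP
learning, whether the factor $h$ can be removed, or whether the bounded
width theorem of~\cite{AFT} holds with random variables and saved phases.
Like \cite{PD11,AFT}, we assume that learned clauses are not deleted.

The paper is organized as follows. Section~\ref{PrelimSect} defines the
solvers and states the main theorems, and Section~\ref{MainSect} proves
them. The plan of the proof comes from the pool refutations of Bonet and
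Buss~\cite{BB}. They try to follow a fixed derivation. When it is blocked,
they abandon it, learn one clause from a polynomial size stock, and start
over at the unfinished leaves that this detour creates. They can always
start over because every such leaf again has a form to which their
derivation applies. In our setting a detour leaves behind a new assignment
of saved phases. We can always start over because every assignment falsifies
a path through the given refutation. The stock consists of unit propagations
under the premises of the refutation, and is measured with the notion of
absorption from~\cite{PD11,AFT}. The new ingredient is the treatment of the
intervals between restarts in which nothing from the stock is learned. We
show that each of these moves the saved phases one inference closer to the
initial clauses.

Section~\ref{FixedSect} treats fixed phases. Besides the two lower bounds,
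it shows that fixed phases with decision learning give exactly semantic
resolution.

\section{Preliminaries and main results}\label{PrelimSect}

Throughout, $F$ is a CNF formula in $n$ variables. The negation of a literal
$p$ is written~$\ol p$. Clauses and partial assignments are both sets of
literals that contain no complementary pair. For a clause $C$ we put
$\ol C=\{\ol p:p\in C\}$, and an assignment $\rho$ {\em falsifies} $C$ if
$\ol C\subseteq\rho$. We write $C-p$ for $C\setminus\{p\}$.

\begin{definition}
A {\em resolution inference} has premises $A$ and $B$, with {\em resolved
literals} $p\in A$ and $\ol p\in B$, and conclusion $(A-p)\cup(B-\ol p)$. A
{\em refutation} of $F$ is a dag of inferences whose initial clauses are in
$F$ and whose unique final clause is empty. The {\em height} of a clause in
a refutation is the length of a longest path to it from an initial clause.
The height of the refutation is the height of its final clause.
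\end{definition}

\begin{definition}
A clause is {\em unit} under $\rho$ if one of its literals is unassigned and
all the others are false. An assignment is {\em closed} for a set of clauses
$D$ if no clause of $D$ is falsified or unit under it. {\em Unit
propagation} starts with $\rho$ and repeatedly adds the unassigned literal
of a unit clause of~$D$. If this falsifies a clause of~$D$, we write
$U_D(\rho)=\bot$. Otherwise $U_D(\rho)$ is the closed assignment that is
reached.
\end{definition}

The result does not depend on the order of the propagations. We use three
standard facts; the third is from~\cite{BKS}.
\begin{description}
\item[\rm (U1)] If $T$ is closed for $D$ and $\rho\subseteq T$, then
$U_D(\rho)\ne\bot$ and $U_D(\rho)\subseteq T$.
\item[\rm (U2)] If $D\subseteq D'$ and $U_{D'}(\rho)\ne\bot$, then
$U_D(\rho)\neq\bot$ and $U_D(\rho)\subseteq U_{D'}(\rho)$.
\item[\rm (U3)] If $U_D(\ol C)=\bot$, then some subset of $C$ can be derived
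from $D$ with at most $n$ inferences.
\end{description}

\begin{definition}
A {\em phase saving solver} keeps a set of clauses $D$, initially~$F$; a
sequence of literals called the {\em trail}, initially empty; and a total
assignment~$\varphi$, initially arbitrary. Some literals on the trail are
marked as {\em decisions}. The {\em level} of a literal on the trail is the
number of decisions up to and including it, and the {\em current level} is
the number of decisions on the trail. Whenever a literal is appended to the
trail it is also written into~$\varphi$, replacing its negation if
necessary. The solver takes steps of four kinds.
\begin{description}
\item[\rm\em Propagation.] If a clause of $D$ is unit under the trail,
append its unassigned literal.
\item[\rm\em Conflict.] Suppose the trail falsifies a clause of~$D$. If the
current level is~$0$, halt and report that $F$ is unsatisfiable. Otherwise
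choose an {\em asserting clause}. This is a clause $C$, falsified by the
trail, such that $U_D(\ol C)=\bot$ and exactly one literal of $\ol C$ has
the current level. Its {\em assertion level} is the greatest level of the
other literals of~$\ol C$, or $0$ if there are none. Add $C$ to~$D$, and
remove all literals above the assertion level from the trail.
\item[\rm\em Decision.] This is allowed only if the trail is closed for~$D$.
If the trail is total, halt and output it. Otherwise choose an unassigned
variable, and append as a decision the literal of that variable which
belongs to~$\varphi$.
\item[\rm\em Restart.] Remove all literals of positive level. This is
allowed only if a conflict has occurred since the previous restart or, for
the first restart, since the search began.
\end{description}
\end{definition}

Asserting clauses always exist, since the negations of the decisions form
one. The definition covers first-UIP learning, with or without clause
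minimization, and the other asserting schemes. By (U3), every learned clause
is a consequence of~$F$, and a solver that refutes $F$ with $c$ conflicts
yields a refutation with at most $nc$ inferences.

\begin{definition}
A {\em run} begins just before the first decision of the search, or just
before the first decision after a restart. It lasts until the next run
begins, in which case it is {\em complete}, or until the solver halts. An
{\em order strategy} looks at $D$ and $\varphi$ at the beginning of each run
and outputs a linear order of the variables. Every decision of that run is
made on the first unassigned variable in this order.
\end{definition}

At the beginning of a run the trail is $U_D(\emptyset)$, and it is contained
in~$\varphi$. An order strategy controls nothing but the order. All the
other choices may be made by an adversary.

We can now state the main theorem.

\begin{theorem}\label{MainThm}
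Let $\Pi$ be a refutation of $F$ with $S$ inferences and height~$h$. There
is an order strategy, computable in polynomial time given~$\Pi$, under which
every phase saving solver halts on $F$ within $2nSh$ runs.
\end{theorem}

If the solver restarts at least once every $r$ conflicts, it therefore makes
$O(rnS^2)$ conflicts. The bound remains polynomial if the $i$-th run may
contain polynomially in $i$ many conflicts, as in the Luby schedule. For all
such solvers, the least number of conflicts over all order strategies is
polynomially related to $n$ and the size of the shortest refutation.

A solver that chooses its values freely can find a satisfying assignment
with no conflicts at all. This is not so under phase saving, but the loss is
again only polynomial.

\begin{theorem}\label{SatThm}
Let $\sigma$ be a satisfying assignment of~$F$. There is an order strategy,
computable in polynomial time given~$\sigma$, under which every phase saving
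solver finds a satisfying assignment of $F$ within $n^3+1$ runs.
\end{theorem}

\section{Proof of main theorem}\label{MainSect}

Both theorems rest on one lemma about a single run. It is stated in terms of
the number of variables that unit propagation leaves unassigned.

\begin{definition}
The {\em weight} $w_D(\rho)$ is $0$ if $U_D(\rho)=\bot$, and is
$n-|U_D(\rho)|$ otherwise.
\end{definition}

By (U2), weights never increase as clauses are learned.

\begin{lemma}\label{RunLm}
Consider a complete run. Let $D,\varphi$ be the clauses and phases at its
beginning, and let $D',\varphi'$ be those at the beginning of the next run.
Suppose its order starts with $x_1,\ldots,x_k$, and let $p_i$ be the literal
of $x_i$ in~$\varphi$. Put
\[
\rho=\{p_1,\ldots,p_{k-1}\},\qquad V=U_D(\rho),\qquad
T=U_D(\rho\cup\{p_k\}).
\]
Assume that $V\ne\bot$ and $\ol p_k\notin V$. Then at least one of the
following holds.
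\begin{description}
\item[\rm (a)] $w_{D'}(\rho)<w_D(\rho)$.
\item[\rm (b)] $T\ne\bot$ and $T\subseteq\varphi'$.
\end{description}
\end{lemma}

\begin{proof}
We first follow the run up to its first conflict. Until then there is no
restart, and nothing is removed from the trail. Hence a variable that is
still unassigned still has the phase it had in~$\varphi$.

The trail starts as $U_D(\emptyset)\subseteq V$. While one of
$x_1,\ldots,x_{k-1}$ is unassigned, every decision is a literal of~$\rho$.
Since $V$ is closed, the trail stays inside $V$ and no conflict occurs. So
the solver reaches a closed trail, contained in~$V$, that assigns all of
$x_1,\ldots,x_{k-1}$. This trail contains~$\rho$, and by (U1) it equals~$V$.
Let $e$ be the current level at this point. Since the run is complete, $V$
is not total, and the next step is a decision at level $e+1$.

If $p_k\in V$, then $T=V$. Otherwise $x_k$ is unassigned, because
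$\ol p_k\notin V$, and the decision at level $e+1$ is~$p_k$. Propagation
then either produces the trail~$T$ or, if $T=\bot$, leads to a conflict at
level $e+1$.

Call a clause learned in this run {\em low} if its assertion level is at
most~$e$. There are two cases.

Suppose first that some learned clause is low, and let $C$ be the first one.
From the decision at level $e+1$ until $C$ is learned, the current level is
greater than~$e$. So at that moment the literals of level at most $e$ are
still exactly those of~$V$. Thus $V$ falsifies all literals of $C$ but one,
and leaves that one unassigned. Consequently $V$ is not closed for~$D'$. By
(U2), $U_{D'}(\rho)$ is either $\bot$ or a proper superset of~$V$. Since
$w_D(\rho)\ge1$, (a) holds.

Now suppose that no learned clause is low. A conflict at level $e+1$ would
produce a low clause, so $T\ne\bot$, and all of $T$ appears on the trail at
levels at most $e+1$. No conflict of the run removes any of these levels.
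Therefore $T$ is on the trail, and hence among the saved phases, when the
restart occurs. After the restart the trail is again $U_D(\emptyset)$. Each
clause learned in the run has positive assertion level, so it has two
literals that are unassigned in $U_D(\emptyset)$. The trail is therefore
closed for~$D'$, and no phase changes before the next run begins. This
gives~(b).
\end{proof}

We next define the stock of facts to be learned. Fix a refutation $\Pi$
of~$F$ with $S$ inferences and height~$h$.

\begin{definition}
A {\em target} is a pair $(A,p)$, where $A$ is a premise of an inference
of~$\Pi$ and $p$ is its resolved literal in that inference. Its height is
the height of~$A$. The target is {\em open} for $D$ if
\[
U_D(\ol{A-p})\ne\bot\qquad\mbox{and}\qquad p\notin U_D(\ol{A-p}).
\]
The {\em potential} $\Phi(D)$ is the sum of $w_D(\ol{A-p})$ over all targets
$(A,p)$ that are open for~$D$.
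\end{definition}

In the terminology of~\cite{AFT}, a target is open when $D$ does not absorb
$A$ at~$p$. For $D\supseteq F$ we have the following properties.
\begin{description}
\item[\rm a.] There are at most $2S$ targets, so $\Phi(D)\le 2nS$.
\item[\rm b.] A target that is not open for $D$ is not open for any
$D'\supseteq D$, by~(U2). Hence no target's contribution to $\Phi$ ever
increases.
\item[\rm c.] Every open target contributes at least $1$ to $\Phi(D)$.
Otherwise $U_D(\ol{A-p})$ would be a total closed assignment, and would
satisfy~$F$.
\item[\rm d.] If $A\in F$, then $(A,p)$ is not open, since $A$ is unit under
$\ol{A-p}$. So open targets have heights between $1$ and $h-1$.
\end{description}

The next lemma shows that an open target is available whatever the saved
phases may be. It plays the part that the derivations for bipartite partial
orders play in~\cite{BB}.

\begin{lemma}\label{DescentLm}
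Let $T$ be closed for $D\supseteq F$, and let $\psi\supseteq T$ be a total
assignment. If $T$ falsifies a clause $A$ of~$\Pi$, then there is a target
$(B,q)$, of height less than that of~$A$, such that $(B,q)$ is open for~$D$
and $\psi$ falsifies~$B$.
\end{lemma}

\begin{proof}
Since $T$ is closed, it falsifies no clause of~$F$. So $A$ is the conclusion
of an inference. One of the two resolved literals of this inference is false
under~$\psi$. Call it~$q$, and let $B$ be the corresponding premise. As
$B-q\subseteq A$, the assignment $T$ falsifies $B-q$, and $\psi$
falsifies~$B$. By (U1), $U_D(\ol{B-q})$ is not $\bot$ and is contained
in~$T$. Finally $q\notin T$, because $T\subseteq\psi$. Thus $(B,q)$ is open.
\end{proof}

\begin{proof} of Theorem~\ref{MainThm}.
We describe the strategy first, and count the runs at the end. At the
beginning of a run, call a target $(A,p)$ {\em eligible} if it is open for
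$D$ and $\varphi$ falsifies~$A$. An eligible target always exists: apply
Lemma~\ref{DescentLm} to the empty clause, with $T=U_D(\emptyset)$ and
$\psi=\varphi$. The strategy is as follows.
\begin{description}
\item[\rm (1)] Choose an eligible target $(A,p)$ of least height.
\item[\rm (2)] List the variables of $A-p$ first, then the variable of~$p$,
and then the remaining variables in any order.
\end{description}
This takes polynomial time.

We claim that after a complete run, either $\Phi$ has decreased or the next
run chooses a target of smaller height. Apply Lemma~\ref{RunLm} with
$k=|A|$. Since $\varphi$ falsifies~$A$, we have $\rho=\ol{A-p}$ and
$p_k=\ol p$. The assumptions of the lemma then say exactly that $(A,p)$ is
open. There are three possibilities.
\begin{description}
\item[\rm (\emph{i})] Conclusion (a) holds. Then the contribution of $(A,p)$
has decreased, so $\Phi(D')<\Phi(D)$ by property~b.
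\end{description}
Otherwise conclusion (b) holds. Then $T=U_D(\ol A)$ is closed for~$D$,
falsifies~$A$, and is contained in~$\varphi'$. Lemma~\ref{DescentLm}, with
$\psi=\varphi'$, gives a target $(B,q)$ of smaller height that is open for
$D$ and whose clause is falsified by~$\varphi'$.
\begin{description}
\item[\rm (\emph{ii})] The target $(B,q)$ is not open for~$D'$. Then its
contribution has dropped to~$0$, so $\Phi(D')<\Phi(D)$ by properties b
and~c.
\item[\rm (\emph{iii})] The target $(B,q)$ is open for~$D'$. Then it is
eligible at the beginning of the next run, which therefore chooses a target
of height less than that of~$A$.
\end{description}
This proves the claim. In cases (\emph{i}) and~(\emph{ii}) we make no
assertion about the new phases. The descent is abandoned, and step~(1)
starts a new one from whatever phases have been saved.

Now cut the sequence of runs after every complete run that decreases~$\Phi$.
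The potential starts at no more than $2nS$, and it is positive at the
beginning of every run because an eligible target exists. So there are at
most $2nS$ segments. Within a segment the heights of the chosen targets
strictly decrease. By property~d, a segment has fewer than $h$ runs. Hence
there are at most $2nSh$ runs in all.
\end{proof}

The proof gives somewhat more than the theorem states. Once the variables of
$A$ are assigned, the remaining decisions of the run may be left to any
heuristic. The phases may also be overwritten occasionally, as many solvers
do. If the phases of the unassigned variables are changed arbitrarily just
before $m$ of the runs, we cut the sequence at these places as well and get
the bound $(2nS+m)h$. So the number of runs is still $O(nSh)$ if these
changes are at least $2h$ runs apart.

Theorem~\ref{SatThm} is proved by the same method. The height of the target
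is replaced by the Hamming distance to a fixed solution, a measure familiar
from the analysis of local search~\cite{Pap}.

\begin{proof} of Theorem~\ref{SatThm}.
At the beginning of a run, let $G$ be the set of variables on which
$\varphi$ agrees with~$\sigma$. The strategy lists the variables of $G$
first and the others afterwards, each group in order of index. Thus the
order depends only on~$\varphi$.

We first show that during the run no variable of $G$ receives a value that
disagrees with~$\sigma$. Suppose otherwise, and consider the first time this
happens, say to $x\in G$. Until then the saved phases on $G$ agree
with~$\sigma$, so the step is a propagation. Just before it, $x$ is
unassigned. Each decision then on the trail was made when the trail
consisted of the literals that precede it, so $x$ was unassigned at that
time too. Since $G$ comes first in the order, each such decision is on a
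variable of~$G$, and agrees with~$\sigma$. But $\sigma$ satisfies every
clause of~$D$. By induction along the trail, every propagated literal also
agrees with~$\sigma$. This is a contradiction.

It follows that, from the beginning of one run to the beginning of the next,
$\varphi$ either is unchanged or moves strictly closer to~$\sigma$. If a run
begins with $\varphi$ satisfying~$F$, then the trail stays inside $\varphi$,
there is no conflict, and the solver halts. At most $n$ other values of
$\varphi$ occur at the beginnings of runs. It therefore suffices to show
that at most $n^2$ runs begin with any given $\varphi$ that does not
satisfy~$F$.

Let $p_1,\ldots,p_n$ be the literals of such a~$\varphi$, in the order used
by the strategy. Put $\rho_i=\{p_1,\ldots,p_i\}$ and
\[
\Psi(D)=\sum_{i=0}^{n-1}w_D(\rho_i).
\]
Then $\Psi(D)\le n^2$. Also $\Psi(D)\ge w_D(\emptyset)\ge1$ at the beginning
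of a run, since a decision is about to be made.

Consider a complete run that begins with $\varphi$ and has
$\varphi'=\varphi$. We have $U_D(\rho_0)\subseteq\varphi$ and
$U_D(\rho_n)=\bot$. Let $k\geq1$ be least such that $U_D(\rho_k)$ is $\bot$
or is not contained in~$\varphi$. Then $V=U_D(\rho_{k-1})$ is contained
in~$\varphi$, so $\ol p_k\notin V$ and Lemma~\ref{RunLm} applies. Conclusion
(b) is excluded by the choice of~$k$. Hence (a) holds, and
$\Psi(D')<\Psi(D)$. Every run that begins with~$\varphi$, except the last,
is of this kind. So there are at most $n^2$ runs that begin with~$\varphi$.
\end{proof}

\section{Clause learning with fixed phases}\label{FixedSect}

This section shows that the saving of phases is essential to both theorems.

\begin{definition}
Let $\alpha$ be a total assignment. A {\em solver with fixed
phases~$\alpha$} is defined like a phase saving solver, except that
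$\varphi$ equals $\alpha$ throughout. It uses {\em decision learning} if
every learned clause consists of negations of decisions. A refutation is
{\em $\alpha$-semantic} if every inference has a premise that is falsified
by~$\alpha$.
\end{definition}

The lower bounds below allow any choice of decision variables and any
restart schedule. The first is a simple instance of hiding a hard
unsatisfiable formula inside a satisfiable one, as in~\cite{AHI}.

\begin{theorem}\label{FixedSatThm}
For infinitely many $n$ there is a satisfiable CNF formula of bounded width,
with $n$ variables and $O(n)$ clauses, on which every solver with all phases
fixed to false makes $2^{\Omega(n)}$ conflicts.
\end{theorem}

\begin{proof}
Urquhart~\cite{Urq} gave unsatisfiable CNF formulas $H$ of bounded width,
with $m$ variables and $O(m)$ clauses, whose refutations all have
$2^{\Omega(m)}$ inferences. Take a new variable~$z$. Let $F$ consist of the
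clauses $C\lor z$ for $C\in H$ and the clauses $\ol z\lor x$ for the
variables $x$ of~$H$. The only solution of $F$ sets every variable true.

Suppose the solver halts after $c$ conflicts. Its final trail is this
solution. All decisions are negative literals, so this trail contains no
decision. Thus $z\in U_D(\emptyset)$, and so $U_D(\{\ol z\})=\bot$. By (U3),
a subset of $\{z\}$ can be derived from $F$ with at most $n(c+1)$
inferences. Setting $z$ to false turns this derivation into a refutation of
$H$ that is no larger. Hence $c=2^{\Omega(n)}$.
\end{proof}

For unsatisfiable formulas we have an exact description of decision
learning. It is the counterpart, for values, of the theorem of~\cite{MPR} on
fixed variable orders.

\begin{theorem}\label{SemanticThm}
Let $\alpha$ be a total assignment.
\begin{description}
\item[\rm (1)] If $F$ has an $\alpha$-semantic refutation with $S$
inferences, then there is an order strategy under which every solver with
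fixed phases $\alpha$ halts within $2nS$ runs.
\item[\rm (2)] If a solver with fixed phases $\alpha$ and decision learning
refutes $F$ with $c$ conflicts, then $F$ has an $\alpha$-semantic refutation
with at most $n(n+1)c$ inferences.
\end{description}
\end{theorem}

By exchanging variables with their negations, we may assume that $\alpha$
sets every variable false. The clauses it falsifies are then the positive
clauses, which we identify with sets of variables. For part~(2) we use a
form of hyperresolution.

\begin{definition}
A {\em chain} for $F$ is a sequence of sets of variables in which every
member $P$ is {\em justified} by some clause $R\in F$. This means that all
positive literals of $R$ are in~$P$, and that for each negative literal
$\ol y\in R$ some earlier member is a subset of $P\cup\{y\}$.
\end{definition}

A superset of an earlier member is justified by the same clause as that
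member.

\begin{lemma}\label{ChainLm}
If a solver with all phases fixed to false and decision learning refutes $F$
with $c$ conflicts, then $F$ has a chain of length at most $(n+1)c$ that
ends with the empty set.
\end{lemma}

\begin{proof}
All learned clauses are positive. We maintain a chain that contains every
clause learned so far. Let $C$ be the next learned clause, or the empty
clause at the final conflict. Then $U_D(\ol C)=\bot$. Suppose unit
propagation from $\ol C$ adds the literals $q_1,\ldots,q_s$, using the
clauses $R_1,\ldots,R_s$, and then falsifies~$R_{s+1}$. Put
\[
Z_j=C\cup\{y:\ \ol y\in\{q_1,\ldots,q_j\}\}.
\]
Append the following $s+1\le n+1$ sets, in this order:
\begin{description}
\item[\rm (\emph{i})] $Z_{j-1}\cup\{y\}$ for each $j=1,\ldots,s$ such that
$q_j$ is a variable~$y$;
\item[\rm (\emph{ii})] $Z_s$, to which we give the index $j=s+1$;
\item[\rm (\emph{iii})] $Z_{j-1}$ for each $j=s,\ldots,1$ such that $q_j$ is
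a negative literal~$\ol y$.
\end{description}
The last set appended is $Z_0=C$.

Let $P$ be the set with index~$j$. The positive literals of $R_j$ other than
$q_j$ lie in~$Z_{j-1}$, so all positive literals of $R_j$ lie in~$P$. If
$R_j$ is a learned clause, then it is an earlier member contained in~$P$,
and $P$ is justified. Otherwise $R_j\in F$, and we check that it
justifies~$P$. A negative literal $\ol u\in R_j$ other than $q_j$ has
$u=q_i$ for some $i<j$. The earlier member $Z_{i-1}\cup\{u\}$ is then a
subset of $P\cup\{u\}$. For the literal $q_j=\ol y$ in case~(\emph{iii}),
the preceding member is $Z_j=P\cup\{y\}$.
\end{proof}

\begin{proof} of Theorem~\ref{SemanticThm}.
For part~(1), use the strategy of Theorem~\ref{MainThm}. A target is now
eligible if it is open and its clause is positive. We claim that if a closed
assignment $T$ falsifies a clause $A$ of the refutation, then there is an
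eligible target of height less than that of~$A$. Indeed, $A$ is not initial,
so it is inferred from a positive premise $B$ with resolved literal~$y$ and
another premise with resolved literal~$\ol y$. If $y\notin T$, then $(B,y)$
is open by~(U1). If $y\in T$, then $T$ falsifies the other premise, and we
use induction on the height.

Applied to the empty clause, the claim shows that an eligible target exists.
It also shows that an eligible target $(A,p)$ of least height has
$U_D(\ol A)=\bot$. The proof of Lemma~\ref{RunLm} shows, without using the
saving of phases, that conclusion (a) holds whenever $T=\bot$. So every
complete run decreases~$\Phi$, and there are at most $2nS$ runs.

For part~(2), take the chain from Lemma~\ref{ChainLm} and derive a subset of
each member in turn. Let $R$ justify~$P$. For each $\ol y\in R$ we have
already derived a positive clause $P_y\subseteq P\cup\{y\}$. If some $P_y$
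is a subset of~$P$, nothing needs to be done. Otherwise each $P_y$
contains~$y$, and none of these variables $y$ is in~$P$. Resolving $R$
successively with the clauses $P_y$ then gives a subset of~$P$. This takes
at most $n$ inferences, each with a positive premise.
\end{proof}

Buresh-Oppenheim and Pitassi~\cite{BP} separated semantic resolution from
general resolution, so part~(2) already shows that Theorem~\ref{MainThm}
fails for fixed phases. To have an explicit bound, we include a short
variant of their pebbling argument.

\begin{theorem}\label{FixedUnsatThm}
For infinitely many $n$ there is a CNF formula of bounded width, with $n$
variables and $O(n)$ clauses, that has a refutation with $O(n)$ inferences
and on which, for every~$\alpha$, every solver with fixed phases $\alpha$
and decision learning makes $2^{\Omega(n/\log n)}$ conflicts.
\end{theorem}

\begin{proof}
In the pebble game on a dag, a pebble may be placed on a vertex when all its
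predecessors carry pebbles, and may be removed at any time. Paul, Tarjan and
Celoni~\cite{PTC} gave dags with $N$ vertices and in-degree at most two that
have a vertex $t$ which cannot be pebbled, starting from the empty position,
with $w$ pebbles, where $w=\Omega(N/\log N)$.

For each vertex $v$ take four variables $a_{v,1},b_{v,1},a_{v,2},b_{v,2}$,
so that $n=4N$. Call $v$ {\em marked} if $a_{v,i}\oplus b_{v,i}=1$ for both
values of~$i$. The formula $F$ has one constraint saying that $t$ is marked.
It also has a constraint for each $v$, saying that if $v$ is marked then so
is some predecessor of~$v$. A constraint involves at most twelve variables,
and is written with one clause for each assignment to them that violates it.
Going through the vertices in topological order, we can derive the clauses
saying that $v$ is unmarked with $O(1)$ inferences per vertex. Thus $F$ has
a refutation with $O(N)$ inferences.

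For the lower bound, again make $\alpha$ the all-false assignment by
negating variables. This only changes the right-hand sides of the parity
conditions that define marking. By Lemma~\ref{ChainLm}, it suffices to show
that a chain ending with the empty set has length at least~$2^w$. Suppose
there is a shorter one.

Choose a random restriction $\tau$ as follows. Independently for each~$v$,
pick $i\in\{1,2\}$ uniformly. Leave $y_v:=a_{v,i}$ unassigned, set
$a_{v,3-i}$ true, and set $b_{v,1}$ and $b_{v,2}$ so that $v$ is marked
exactly when $y_v$ is true. A member $P$ of the chain {\em survives} if
$\tau$ sets none of its variables true. In that case put
$P^*=\{v:y_v\in P\}$. A member that contains $a$-variables of at least $w$
vertices survives with probability at most $2^{-w}$. So we can fix $\tau$
such that $|P^*|<w$ for every surviving~$P$.

We show by induction along the chain that, for each surviving~$P$, the
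vertex $t$ can be pebbled with at most $w$ pebbles starting from the
position~$P^*$. Let $R$ justify~$P$. The positive literals of $R$ are
in~$P$, so $\tau$ satisfies none of them. There are three cases.
\begin{description}
\item[\rm (\emph{i})] The restriction $\tau$ satisfies some $\ol y\in R$.
Then an earlier member $Q\subseteq P\cup\{y\}$ survives, and
$Q^*\subseteq P^*$. Remove pebbles to reach~$Q^*$.
\end{description}
Otherwise the violating assignment $\ol R$ is consistent with~$\tau$.
\begin{description}
\item[\rm (\emph{ii})] The clause $R$ comes from the constraint that $t$ is
marked. Then $y_t\in R$, so $t\in P^*$.
\item[\rm (\emph{iii})] The clause $R$ comes from the constraint for a
vertex~$v$. Then $R$ contains $\ol y_v$, and contains $y_u$ for every
predecessor $u$ of~$v$. So these predecessors are in~$P^*$, and some earlier
member $Q\subseteq P\cup\{y_v\}$ survives. Place a pebble on~$v$, and then
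remove pebbles to reach~$Q^*$.
\end{description}
The empty set survives, so $t$ can be pebbled from the empty position with
$w$ pebbles. This is a contradiction.
\end{proof}

Now let the solvers of Theorems \ref{FixedSatThm} and~\ref{FixedUnsatThm}
save their phases, keeping the same initial phases and the same learning
scheme. By Theorems \ref{SatThm} and~\ref{MainThm}, suitable variable orders
then make them decide both families of formulas within $O(n^3)$ runs.

\begin{thebibliography}{99}\small

\bibitem{AHI} M.~Alekhnovich, E.~A. Hirsch, and D.~Itsykson,
{\em Exponential lower bounds for the running time of DPLL algorithms on
satisfiable formulas}, J. Automated Reasoning, 35 (2005), pp.~51--72.

\bibitem{AFT} A.~Atserias, J.~K. Fichte, and M.~Thurley,
{\em Clause-learning algorithms with many restarts and bounded-width
resolution}, J. Artificial Intelligence Research, 40 (2011), pp.~353--373.

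\bibitem{AM} A.~Atserias and M.~M\"uller,
{\em Automating resolution is NP-hard}, J. ACM, 67 (2020), pp.~31:1--31:17.

\bibitem{BKS} P.~Beame, H.~Kautz, and A.~Sabharwal,
{\em Towards understanding and harnessing the potential of clause learning},
J. Artificial Intelligence Research, 22 (2004), pp.~319--351.

\bibitem{BS} P.~Beame and A.~Sabharwal,
{\em Non-restarting SAT solvers with simple preprocessing can efficiently
simulate resolution}, in Proc. AAAI, 2014.

\bibitem{BB} M.~L. Bonet and S.~Buss,
{\em An improved separation of regular resolution from pool resolution and
clause learning}, arXiv preprint, February 2012. Extended abstract in Proc.
SAT, 2012.

\bibitem{BBJ} M.~L. Bonet, S.~Buss, and J.~Johannsen,
{\em Improved separations of regular resolution from clause learning proof
systems}, J. Artificial Intelligence Research, 49 (2014), pp.~669--703.

\bibitem{BP} J.~Buresh-Oppenheim and T.~Pitassi,
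{\em The complexity of resolution refinements}, J. Symbolic Logic, 72
(2007), pp.~1336--1352.

\bibitem{EJLMNV} J.~Elffers, J.~Johannsen, M.~Lauria, T.~Magnard,
J.~Nordstr\"om, and M.~Vinyals,
{\em Trade-offs between time and memory in a tighter model of CDCL SAT
solvers}, in Proc. SAT, 2016.

\bibitem{LFVPG} C.~Li, N.~Fleming, M.~Vinyals, T.~Pitassi, and V.~Ganesh,
{\em Towards a complexity-theoretic understanding of restarts in SAT
solvers}, in Proc. SAT, 2020. arXiv:2003.02323.

\bibitem{MPR} N.~Mull, S.~Pang, and A.~Razborov,
{\em On CDCL-based proof systems with the ordered decision strategy},
SIAM J. Computing, 51 (2022). arXiv:1909.04135.

\bibitem{Pap} C.~H. Papadimitriou,
{\em On selecting a satisfying truth assignment}, in Proc. FOCS, 1991,
pp.~163--169.

\bibitem{PTC} W.~J. Paul, R.~E. Tarjan, and J.~R. Celoni,
{\em Space bounds for a game on graphs}, Mathematical Systems Theory, 10
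(1977), pp.~239--251.

\bibitem{PD07} K.~Pipatsrisawat and A.~Darwiche,
{\em A lightweight component caching scheme for satisfiability solvers},
in Proc. SAT, 2007, pp.~294--299.

\bibitem{PD11} K.~Pipatsrisawat and A.~Darwiche,
{\em On the power of clause-learning SAT solvers as resolution engines},
Artificial Intelligence, 175 (2011), pp.~512--525.

\bibitem{SVG} S.~Samar, M.~Vinyals, and V.~Ganesh,
{\em An exponential separation between deterministic CDCL and DPLL solvers},
in Proc. SAT, 2026. arXiv:2603.16156.

\bibitem{SM} A.~Shaw and K.~S. Meel,
{\em Designing new phase selection heuristics}, in Proc. SAT, 2020.
arXiv:2005.04850.

\bibitem{Urq} A.~Urquhart,
{\em Hard examples for resolution}, J. ACM, 34 (1987), pp.~209--219.

\bibitem{Vin} M.~Vinyals,
{\em Hard examples for common variable decision heuristics}, in Proc. AAAI,
2020.

\end{thebibliography}

\end{document}
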